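# A short proof that wreath products with abelian lamps preserve finite-state actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_m$ be the group of finite-state automorphisms of the rooted $m$-ary tree. We give a one-page proof that if $A,G\le\mathcal F_m$ and $A$ is abelian, then the restricted wreath product $A\wr G$ embeds in $\mathcal F_m$. This yields the theorem of Dantas, Oliveira and Gentil that $A\wr G$ is a subgroup of an automaton group whenever $G$ is one and $A$ is finitely generated abelian. Since the alphabet does not grow, the same proof places $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ in a two-letter automaton group (Kourovka Problem 15.19(b)), and does the same for all higher iterates.

## 1. Introduction

### Previous results

Brunner and Sidki [3] showed that $\mathbb Z\wr\mathbb Z$ embeds in $\mathcal F_2$, and that free metabelian groups of finite rank have faithful finite-state actions. They asked whether $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ embeds in $\mathcal F_2$. This is Problem 15.19(b) of the Kourovka Notebook [7]. Self-similar actions of various wreath products were later constructed by Bartholdi and Sidki [2] and by Dantas, Santos and Sidki [5].

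The general theorem is due to Dantas, Oliveira and Gentil [4, abstract and Theorems C and D]:

> If $G$ is a subgroup of an automaton group and $A$ is a finitely generated abelian group, then $A\wr G$ is a subgroup of an automaton group. Moreover, $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$ is a subgroup of a two-letter automaton group.

Their argument first modifies a system of virtual endomorphisms of $G$ to make its parabolic subgroup trivial. It then represents an auxiliary wreath product over a power $G^s$, analyses the kernel, and follows transversals to control the states. The binary case needs a further computation on ten letters and a reduction of the alphabet.

I know of no other argument for the general theorem. Recent work of Almeida, Dantas and de Oliveira-Tosti [1, Theorem A] gives self-similarity of permutational wreath products under an extra hypothesis. For the regular wreath product, that hypothesis requires injective virtual endomorphisms with trivial parabolic subgroup.

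### What is new

We prove the following stronger statement by writing down one action.

**Theorem 1.** *Let $m\ge2$, and let $A$ and $G$ be subgroups of $\mathcal F_m$ with $A$ abelian. Then $A\wr G$ embeds in $\mathcal F_m$.*

The alphabet is unchanged, neither group need be finitely generated, and $G$ need not be self-similar or contain an element of infinite order. The proof uses only the definitions. It involves no virtual endomorphisms or transversals, and it treats finite and infinite lamp groups together.

**Corollary 2.** *Let $A$ be a finitely generated abelian group and let $m\ge 2$. Let $n\ge m$ be an integer such that $n\ge p$ whenever $A$ has an element of prime order $p$.*

1. *If $G\le\mathcal F_m$, then $A\wr G$ embeds in $\mathcal F_n$.*
2. *If $G$ is a subgroup of an automaton group on $m$ letters, then $A\wr G$ embeds in an automaton group on $n$ letters.*
3. *Each of the groups $W_1=\mathbb Z$, $W_{k+1}=\mathbb Z\wr W_k$ embeds in an automaton group on two letters. So does every free solvable group of finite rank.*

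Part 2 is the main theorem of [4]. Part 1 contains its Theorem C, and the case $W_3$ of part 3 is its Theorem D. To my knowledge, Theorem 1, the bound on $n$, and the two-letter statements for $k\ge4$ and for arbitrary derived length are new. Theorems A and B of [4], which concern particular self-similar representations, are neither used nor reproved here.

Two ingredients of the proof are familiar. Multiplying lamp values over a coset of a finite-index subgroup is the idea behind Gruenberg's theorem on residually finite wreath products [6]. Parallel tracks and independently processed segments are standard tools for cellular automata. See Salo [9], who proves an analogous embedding theorem in that setting under a free-orbit hypothesis. Here the input word itself specifies the coset, so no free orbit is needed.

## 2. Definitions

Let $X=\{0,\dots,m-1\}$. A *machine* consists of a finite set of states, an initial state, and a rule that assigns an output letter and a next state to each state and input letter. It defines a length-preserving map on the finite and infinite words over $X$. Let $\mathcal F_m$ be the set of such maps that are bijective on the set $X^\omega$ of infinite words.

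Each $g\in\mathcal F_m$ is surjective, hence bijective, on the words of each finite length. It is therefore an automorphism of the tree of finite words. Its *sections* $g|_u$ are defined by $g(uv)=g(u)\,g|_u(v)$. There are finitely many, since each is computed by the machine for $g$ started in some state. Conversely, a tree automorphism with finitely many sections is computed by a machine whose states are those sections. The identities

$$
(gh)|_u=g|_{h(u)}\,h|_u,\qquad g^{-1}|_u=\bigl(g|_{g^{-1}(u)}\bigr)^{-1}
$$

show that $\mathcal F_m$ is a group.

An *automaton group on $m$ letters* (an "automata group" in [4]) is a finitely generated subgroup of $\mathcal F_m$ closed under taking sections. By the same identities, the sections of finitely many elements of $\mathcal F_m$ generate an automaton group. Hence:

$(*)$ *Every finitely generated subgroup of $\mathcal F_m$ lies in an automaton group on $m$ letters.*

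Write $A^{(G)}$ for the group of finitely supported functions $G\to A$ under pointwise multiplication. The restricted wreath product is $A\wr G=A^{(G)}\rtimes G$, where

$$
gfg^{-1}={}^g\!f,\qquad {}^g\!f(h)=f(g^{-1}h).
$$

For $a\in A$, let $\delta_a$ be the function equal to $a$ at the identity of $G$ and trivial elsewhere. The group $A\wr G$ is generated by $G$ and the $\delta_a$. It is finitely generated if $A$ and $G$ are.

## 3. Proof of Theorem 1

Read a word $w\in X^\omega$ as four interleaved tracks $x,y,z,c$:

$$
w=x_1y_1z_1c_1\;x_2y_2z_2c_2\;x_3y_3z_3c_3\cdots .
$$

Cut each of $x,y,z$ after every position $t$ with $c_t=1$. This divides them into *blocks*, which we index by superscripts:

$$
x=x^1x^2\cdots,\qquad y=y^1y^2\cdots,\qquad z=z^1z^2\cdots .
$$

If there are only finitely many cuts, the last block is infinite. For each block index $j$, put

$$
E_j(w)=\{h\in G:\ x^i=h(y^i)\text{ for all }i<j\}.
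$$

For $g\in G$ and $f\in A^{(G)}$, define maps $\hat g,\hat f\colon X^\omega\to X^\omega$ as follows.

* The map $\hat g$ replaces every block $x^j$ by $g(x^j)$.
* The map $\hat f$ replaces every block $z^j$ by $a_j(z^j)$, where $a_j=\prod_{h\in E_j(w)}f(h)\in A$.

Each map leaves the other three tracks unchanged. The product is well defined because $f$ has finite support and $A$ is abelian.

**Step 1: this is an action of $A\wr G$.** Neither map moves the cuts, and $\hat f$ does not change the sets $E_j(w)$. Since $A$ is abelian, it follows that $g\mapsto\hat g$ and $f\mapsto\hat f$ are actions of $G$ and of $A^{(G)}$. By definition, $E_j(\hat gw)=gE_j(w)$. Therefore

$$
\prod_{h\in E_j(\hat gw)}{}^g\!f(h)=\prod_{h\in gE_j(w)}f(g^{-1}h)=\prod_{h\in E_j(w)}f(h).
$$

This says that $\widehat{{}^g\!f}\,\hat g=\hat g\,\hat f$. So $fg\mapsto\hat f\hat g$ is an action of $A\wr G$ on $X^\omega$. In particular, all these maps are bijections.

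**Step 2: the action is faithful.** On words with $c=000\cdots$, the map $\hat f\hat g$ replaces $x$ by $g(x)$. So it is nontrivial if $g\ne1$.

It remains to show that $\hat f\neq1$ when $f\ne1$. Let $h_0,h_1,\dots,h_k$ be the distinct elements of the support of $f$, where $k\ge0$. For $1\le i\le k$, choose a finite word $y^i$ with $h_0(y^i)\ne h_i(y^i)$, and put $x^i=h_0(y^i)$. Take a word $w$ with exactly $k$ cuts whose tracks $x$ and $y$ have these as their first $k$ blocks.

Then $E_{k+1}(w)$ contains $h_0$ and none of $h_1,\dots,h_k$. Hence $\hat f$ applies $f(h_0)\ne1$ to the infinite block $z^{k+1}$. We may choose this block to be a word moved by $f(h_0)$, and then $\hat fw\ne w$.

**Step 3: the action is finite-state.** Since $\mathcal F_m$ is a group, it suffices to give machines for the generators $\hat g$ and $\hat\delta_a$. Both machines count positions modulo $4$, so they know which track they are reading.

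The machine for $\hat g$ passes the letters of $x$ through the machine for $g$ and copies all other letters. Whenever it reads $c_t=1$, it returns the machine for $g$ to its initial state.

The map $\hat\delta_a$ applies $a$ to $z^j$ if $x^i=y^i$ for all $i<j$, and otherwise fixes $z^j$. Its machine passes the letters of $z$ through the machine for $a$ and copies all other letters. It also stores each $x_t$ for one step, and raises a flag if $y_t\ne x_t$. When it reads $c_t=1$ with the flag down, it returns the machine for $a$ to its initial state. When it reads $c_t=1$ with the flag up, it copies all further input.

Both machines have finitely many states. $\qquad\blacksquare$

## 4. Proof of Corollary 2

We use three standard observations.

* **If $2\le l\le n$, then $\mathcal F_l$ embeds in $\mathcal F_n$.** Let each machine copy the new letters without changing state. Then $g$ acts on the subsequence of old letters and leaves the new letters in place. This is a faithful action.
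* **The group $\mathcal F_n\times\mathcal F_n$ embeds in $\mathcal F_n$.** Let one factor act on the letters in odd positions and the other on those in even positions.
* **The groups $\mathbb Z$ and $\mathbb Z/l^e\mathbb Z$ embed in $\mathcal F_l$.** Read a word as a base-$l$ expansion, least significant digit first, and add $1$ with carry. This two-state map has infinite order. Applying it to the first $e$ digits only gives a finite-state map of order $l^e$.

**Part 1.** The group $A$ is a finite direct product of infinite cyclic groups and cyclic groups of order $p^e$ with $p\le n$ prime. By the observations, both $A$ and $G$ embed in $\mathcal F_n$. Apply Theorem 1.

**Part 2.** Let $G\le\Gamma$, where $\Gamma$ is an automaton group on $m$ letters. Extending functions trivially outside $G$ embeds $A\wr G$ in $A\wr\Gamma$. The latter group is finitely generated and embeds in $\mathcal F_n$ by part 1. Apply $(*)$.

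**Part 3.** Since $\mathbb Z$ embeds in $\mathcal F_2$, Theorem 1 and induction embed every $W_k$ in $\mathcal F_2$. Each $W_k$ is finitely generated, so $(*)$ applies.

For the additional statement on free solvable groups, we use the Magnus embedding [8]: if $F$ is free of finite rank $r$ and $N$ is a normal subgroup, then $F/[N,N]$ embeds in $\mathbb Z^r\wr(F/N)$. Induction along the derived series, using part 1, embeds every $F/F^{(d)}$ in $\mathcal F_2$. Again $(*)$ applies. $\qquad\blacksquare$

## 5. Remarks

Nothing above depends on these remarks.

**The hypotheses are needed.** The group $\mathcal F_m$ is residually finite. Gruenberg [6] proved that if $A\wr G$ is residually finite and $G$ is infinite, then $A$ is abelian. So commutativity of $A$ is necessary in Theorem 1 for every infinite $G$.

The condition $n\ge p$ in Corollary 2 is also necessary. An element of prime order $p$ in $\mathcal F_n$ fixes the parent of a shortest word that it moves. It induces a permutation of order $p$ on the $n$ children of that parent.

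**A step in the earlier argument.** The faithfulness proof in [4, Theorem 5.1] relies on the last proposition of [4, §3], which asserts that certain maps $\lambda_{n,\delta}$ are injective. As stated in the arXiv version, that proposition fails for the example in the same section.

In that example $G=\langle y\rangle\wr\langle x\rangle\cong\mathbb Z\wr\mathbb Z$, the parabolic subgroup is trivial, and the three virtual endomorphisms are $f_1$, $xf_1$ and $f_2|_H$. Here

$$
f_1\colon\ y^{x^{2i}}\mapsto y^{x^i},\quad y^{x^{2i+1}}\mapsto1;\qquad\quad f_2\colon\ y^{x^i}\mapsto x,
$$

and $xf_1$ is conjugation by $x$ followed by $f_1$. The element $b=y^{x^2}(y^{x^6})^{-1}\ne1$ is killed by $xf_1$, by $f_2$, and by two applications of $f_1$. The map $\lambda_{2,(0,0)}$ records the images of an element under the squares of the three virtual endomorphisms, so it identifies $b$ with $1$. The proof given here is independent of that step, and it establishes Theorems C and D of [4] as stated.
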